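\documentclass[aps,prb,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Residence times and subdiffusion of a confined liquid: the complete set of exponents allowed at equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Water near a hydrophilic wall shows a residence time distribution $t^{-\mu}$ and a sublinear mean square displacement $t^\alpha$, which have been linked by the relation $\alpha=\mu-1$. We determine which pairs with $0<\alpha<1$ and $1<\mu<2$ can occur as scaling exponents at equilibrium. For stationary dynamics with thermal velocities they are exactly those with $\mu\ge2-1/(3-\alpha)$. For reversible Brownian dynamics they are those with $\mu\ge 2-1/(4-2\alpha)$. The bounds follow from an inequality valid at finite times and for arbitrary interactions, and they are attained by explicit models. In particular an asymptotic $t^{-3/2}$ law excludes subdiffusion.
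\end{abstract}

\maketitle

\section{Introduction}

The mobility of water near a substrate is usually described by two quantities: the residence time distribution (RTD) $\psi(t)$ of the molecules in a surface layer, and their mean square displacement (MSD). Anomalous behaviour has been reported near proteins~\cite{bizzarri,tan}, lipid membranes~\cite{yamamoto} and silica~\cite{gallo}, and it is commonly fitted by
\begin{equation}
\psi(t)\propto t^{-\mu},\qquad {\rm MSD}\propto t^\alpha .
\end{equation}

For water in a Vycor pore Gallo and Rovere~\cite{gallo} found $\mu\approx1.5$ at three hydration levels. At the two higher levels they obtained $\alpha\approx0.47$, compatible with the relation $\alpha=\mu-1$ of the continuous time random walk~\cite{metzler}. At the lowest level they obtained $\alpha=0.34$, in conflict with it. That relation, however, refers to an ageing walk. When the same walk is averaged over time origins, as is standard in molecular dynamics (MD), its MSD is linear~\cite{he}.

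For stationary motion the reference result is instead $\mu=2-\alpha/2$, which corresponds to a persistence exponent $1-\alpha/2$. It was derived by scaling arguments~\cite{ding,levernier}. The persistence exponent has been established for fractional Brownian motion~\cite{molchan} and for local times of self-similar processes with stationary increments~\cite{monch}. It has been suggested that stationary increments and a power law MSD may be all that is needed~\cite{bray}. Without self-similarity, Aurzada, Guillotin-Plantard and P\`ene~\cite{aurzada} related the tail of the return times to the mean range of the trajectory, but the range is not fixed by the MSD. Methods that extract diffusivities from residence times assume that the motion of a single molecule is a Markovian diffusion~\cite{liu}.

Here we find what the MSD implies for the RTD when no model of the single particle motion is assumed. Let $z=1$ for dynamics with inertia and $z=2$ for reversible Brownian dynamics. We prove that a pair with $0<\alpha<1$ and $1<\mu<2$ is possible if and only if
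\begin{equation}
\mu\ \ge\ \mu_z(\alpha)\equiv 2-\frac{1}{2+z(1-\alpha)} .
\label{main}
\end{equation}
To our knowledge neither this bound nor its optimality was known. Section II defines the systems and the observables. Section III proves the bound, constructs systems that fill the allowed region, and compares with the exponents of ref.~\cite{gallo}. Section IV contains the conclusions. The work is entirely analytical.

\section{Equilibrium description of the layer}

Let $u(s)$ be the signed distance of a molecule from the dividing surface at time $s$, with $u>0$ inside the layer. In the pore of ref.~\cite{gallo}, $u=R-14$~\AA, where $R$ is the cylindrical radius. Brackets $\langle\cdots\rangle$ denote the equilibrium average of a sum over molecules, per unit area of that surface. Conditions on the molecules follow a semicolon.

We assume that the trajectories are continuous, that their statistics is stationary, and that the density profile along $u$ nowhere exceeds a value $\rho$. The interactions and the disorder are arbitrary. The dynamics belongs to one of two classes.

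In \emph{inertial dynamics} ($z=1$) the trajectories have a velocity $\dot u$, and at any given $u$
\begin{equation}
{\rm Prob}(\dot u>w)\le e^{-w^2/2v^2},\qquad w>0 .
\label{maxwell}
\end{equation}
This holds for the Maxwell distribution with $v^2=k_BT/m$. It therefore covers Newtonian and Langevin dynamics in the canonical ensemble. No Markov property is required.

In \emph{Brownian dynamics} ($z=2$) the configuration of the whole system is a diffusion process obeying detailed balance. The noise part of $u$ has quadratic variation at most $2D$ per unit time.

For this class we use the decomposition of Lyons and Zheng~\cite{lyons}. On an interval $[0,\tau]$ a Lipschitz observable $\phi$ of a stationary reversible diffusion satisfies
\begin{equation}
\phi(s)-\phi(0)=\tfrac12Z_s-\tfrac12(\hat Z_\tau-\hat Z_{\tau-s}).
\label{lz}
\end{equation}
Here the martingale $Z$ is the noise part of $\phi$, and $\hat Z$ is the same functional of the time reversed trajectory. The oscillation $\max\phi-\min\phi$ is thus at most $\max|Z|+\max|\hat Z|$. For $\phi=u$ the exponential martingale inequality gives
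\begin{equation}
{\rm Prob}\big(\max_{s\le\tau}|Z_s|\ge y\big)\le2e^{-y^2/4D\tau}
\label{gauss}
\end{equation}
at fixed initial configuration. The same holds for $\hat Z$ at fixed final configuration.

A \emph{visit} is a maximal time interval during which a molecule has $u>0$. For a property $F\ge0$ of a visit, let ${\cal R}[F]$ be the mean sum of $F$ over the visits that begin in a unit of time, per unit area. The rate of visits longer than $t$ is
\begin{equation}
n(t)={\cal R}[{\bf 1}({\rm duration}>t)]=\nu\int_t^\infty\psi(s)\,ds ,
\end{equation}
where $\nu$ is the entrance rate. The first form remains meaningful in Brownian dynamics, where $\nu$ is infinite. We define $\mu$ by $n(t)\asymp t^{1-\mu}$. The symbol $\asymp$ means that the ratio stays between two positive constants at long times.

Suppose that a time interval $I$ is attached to each visit by a rule independent of the time origin. For a stationary observable $\chi\ge0$ of the molecule, Campbell's formula reads
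\begin{equation}
{\cal R}\Big[\int_I\chi(s)\,ds\Big]=\big\langle\chi(0)\,\#\{I:\,0\in I\}\big\rangle .
\label{campbell}
\end{equation}
It is obtained by shifting the time origin to $s$ under the integral on the left.

Finally, for the slab $0<u<a$ we define
\begin{equation}
m_a(\tau)=\frac{\big\langle[u(\tau)-u(0)]^2;\ 0<u<a\ {\rm on}\ [0,\tau]\big\rangle}{\rho a}.
\label{ma}
\end{equation}
The MSD of a slab may be averaged over the molecules that start in it, that start and end in it, or that never leave it. It may also include the lateral components. In all these cases its numerator is at least that of Eq.~(\ref{ma}) and its normalization is at most $\rho a$. Hence $m_a$ is bounded by each of these MSD, and the bounds below hold for all the conventions.

\section{Residence times and subdiffusion}

We begin with an inequality that involves no limit. For $a>0$ and $\Lambda\ge1$ set
\begin{equation}
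\tau_0=\frac{a}{8v\sqrt{2\Lambda}}\ \ (z=1),\qquad
\tau_0=\frac{a^2}{512D\Lambda}\ \ (z=2).
\label{tau0}
\end{equation}
For large $\Lambda$ a molecule very rarely covers a quarter of the slab in this time.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every $t\ge\tau_0$,}
\begin{equation}
\frac{n(t)}{\rho a}\le\frac1t+\frac{14e^{-\Lambda}}{\tau_0}
+\frac{16}{3a^2}\Bigg[\int_0^t\frac{\sqrt{m_a(\tau)}\,d\tau}{\max(\tau,\tau_0)^{3/2}}\Bigg]^2 .
\label{ineq}
\end{equation}

\noindent
\emph{Proof.} Consider the visits longer than $t$. Measure time from the start of the visit, and let $S$ be the first time at which $u=a$. Call the visit \emph{shallow} if $S>t$. Call it \emph{abrupt} if $S\le t$ and $u$ increases by at least $a/4$ over some subinterval of $[0,S]$ of length at most $\tau_0$. Call the remaining visits \emph{gradual}. Their rates $n_{\rm sh}$, $n_{\rm ab}$ and $n_{\rm gr}$ give the three terms of Eq.~(\ref{ineq}).

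A shallow visit spends the whole interval $(0,t)$ in the slab. Equation~(\ref{campbell}) with $\chi=1$ gives $t\,n_{\rm sh}\le\rho a$.

For abrupt visits in inertial dynamics put $V=a/8\tau_0=v\sqrt{2\Lambda}$, and write $x_+=\max(x,0)$. Motion at velocity $V$ covers only $a/8$ in a time $\tau_0$, so every abrupt visit has $\int_0^S(\dot u-V)_+ds\ge a/8$. From Eqs.~(\ref{campbell}) and~(\ref{maxwell}),
\[
\frac a8\,n_{\rm ab}\le\rho a\int_V^\infty e^{-w^2/2v^2}dw\le\rho a\,\frac{v^2}{V}e^{-\Lambda}.
\]
Hence $n_{\rm ab}\le\rho a\,e^{-\Lambda}/(2\Lambda\tau_0)$.

For abrupt visits in Brownian dynamics, let $\chi(s)$ be the indicator that during $[s,s+2\tau_0]$ the path meets $[0,a]$ and has oscillation at least $a/4$. Let $\sigma$ be the start of the first fast subinterval of the visit. Then $\chi=1$ on $I=[\sigma-\tau_0,\sigma]$. For a given molecule at most two of these intervals cover any instant, since each visit lasts longer than $\tau_0$. Therefore $\tau_0n_{\rm ab}\le2\langle\chi(0)\rangle$.

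Let $Y(x)$ be the larger of $a/4$ and the distance from $x$ to $[0,a]$. If $\chi(0)=1$, the oscillation is at least $Y(u(0))$ and at least $Y(u(2\tau_0))$. By Eq.~(\ref{lz}), either $\max|Z|\ge Y(u(0))/2$ or $\max|\hat Z|\ge Y(u(2\tau_0))/2$. Equation~(\ref{gauss}) then gives
\begin{align*}
\langle\chi(0)\rangle&\le4\rho\int e^{-16\Lambda Y(x)^2/a^2}dx\\
&\le4\rho\Big(\frac{3a}2+\frac a{4\Lambda}\Big)e^{-\Lambda}\le7\rho a\,e^{-\Lambda}.
\end{align*}
In both classes, then, $n_{\rm ab}\le14\rho a\,e^{-\Lambda}/\tau_0$.

It remains to show that every gradual visit contributes to the MSD, whatever its shape and duration. We compare averages of the path on different scales, as in the lemma of Garsia, Rodemich and Rumsey~\cite{grr}. Define
\[
A(x)=\frac1x\int_0^xu\,ds,\qquad B(x)=\frac1x\int_{S-x}^Su\,ds .
\]
A gradual visit has $\tau_0<S\le t$, $A(\tau_0)\le a/4$ and $B(\tau_0)\ge3a/4$. Since $A(S)=B(S)$,
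\begin{equation}
\frac a2\le[A(S)-A(\tau_0)]+[B(\tau_0)-B(S)] .
\label{split}
\end{equation}
From $A'(x)=x^{-2}\int_0^x[u(x)-u(x-\tau)]\,d\tau$ we get
\[
A(S)-A(\tau_0)=\int_0^Sd\tau\int_{\max(\tau,\tau_0)}^S\frac{u(x)-u(x-\tau)}{x^2}\,dx .
\]
Let $q(\tau)=\int_0^{S-\tau}[u(s+\tau)-u(s)]^2ds$ for $\tau<S$, and $q=0$ otherwise. By the Cauchy--Schwarz inequality the inner integral is at most $\sqrt{q(\tau)/3}\,\max(\tau,\tau_0)^{-3/2}$. The second bracket of Eq.~(\ref{split}) obeys the same bound, as is seen by replacing $u(s)$ with $a-u(S-s)$. Thus each gradual visit satisfies
\begin{equation}
\frac a2\le\frac2{\sqrt3}\int_0^t\frac{\sqrt{q(\tau)}\,d\tau}{\max(\tau,\tau_0)^{3/2}} .
\label{path}
\end{equation}

We take the norm ${\cal R}[(\cdots)^2]^{1/2}$ of both sides over the gradual visits. The left side becomes $a\sqrt{n_{\rm gr}}/2$. On the right, Minkowski's inequality moves the norm inside the integral. The path stays in the slab during $(0,S)$, so Eq.~(\ref{campbell}) gives ${\cal R}[q(\tau)]\le\rho a\,m_a(\tau)$. Squaring yields the last term of Eq.~(\ref{ineq}). \hfill$\square$

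\medskip
We now pass to exponents, using fixed microscopic units. In a layer of thickness $L$, Eq.~(\ref{campbell}) gives $t\,n(t)\le\rho L$. A law $n(t)\ge c\,t^{1-\mu}$ with $\mu<2$ can therefore last at most until a time of order $L^{1/(2-\mu)}$. At fixed amplitude it becomes asymptotic only for thick layers. We treat two ways of taking this limit.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $0\le\alpha<1$ and $1<\mu<2$. The bound $\mu\ge\mu_z(\alpha)$ holds in each of the following cases.}

\emph{(a) In a semi-infinite layer, $m_a(\tau)\le K(1+\tau)^\alpha$ for all $a$ and $\tau$, and $n(t)\ge c\,t^{1-\mu}$ at long times.}

\emph{(b) In a sequence of layers with $L\to\infty$, the MSD of the whole layer is at most $K(1+\tau)^\alpha$ up to the time $t_L=c'L^{1/(2-\mu)}$, and $n(t_L)\ge c\,t_L^{1-\mu}$. The positive constants $K,c,c',\rho$ and $v$ or $D$ are independent of $L$.}

\medskip\noindent
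Case (b) allows the mobility to vary arbitrarily across the layer.

\medskip\noindent
\emph{Proof.} Put $H=1/[2+z(1-\alpha)]$, which is smaller than $1/2$. Fix $\lambda\ge1$ and choose
\[
\Lambda=\ln t,\qquad a=\lambda\,t^H(\ln t)^{1/2-H}.
\]
Then $\tau_0$ is a constant times $\lambda^z(t/\ln t)^{zH}$. For large $t$ we have $1\le\tau_0\le t$, and the second term of Eq.~(\ref{ineq}) is at most $14/t$.

If $m_a(\tau)\le K_a(1+\tau)^\alpha$ for $\tau\le t$, the integral in Eq.~(\ref{ineq}) is at most
\[
\sqrt{2K_a}\,\Big(1+\frac2{1-\alpha}\Big)\tau_0^{(\alpha-1)/2}.
\]
Since $zH(1-\alpha)=1-2H$, the ratio $\tau_0^{\alpha-1}/a^2$ is a constant times $\lambda^{-1/H}/t$. Hence
\begin{equation}
t\,n(t)\le C\rho a\,\big(1+K_a\lambda^{-1/H}\big),
\label{lam}
\end{equation}
where $C$ depends only on $\alpha$ and on $v$ or $D$.

In case (a) take $\lambda=1$ and $K_a=K$. This gives
\begin{equation}
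n(t)\le C\rho(1+K)\,t^{H-1}(\ln t)^{1/2-H},
\end{equation}
so $2-\mu\le H$.

In case (b) suppose that $2-\mu>H$ and take $t=t_L$. Then $a/L\to0$. By Eq.~(\ref{ma}), $m_a\le(L/a)m_L$, so we may use $K_a=KL/a$. Dividing Eq.~(\ref{lam}) by $L$ and letting $L\to\infty$ gives $c\,(c')^{2-\mu}\le C\rho K\lambda^{-1/H}$. This is false for large $\lambda$. \hfill$\square$

\medskip
The bound cannot be improved, even in a homogeneous medium, that is, one statistically invariant under translations along $u$. There the layer is the half space $u>0$, and the MSD is the ordinary average per molecule. We denote such averages by ${\bf E}$.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $0<\alpha<1$ and $1<\mu<2$. A homogeneous equilibrium system of class $z$ with $n(t)\asymp t^{1-\mu}$ and ${\rm MSD}\asymp t^\alpha$ exists if and only if $\mu\ge\mu_z(\alpha)$. If the MSD is that of the coordinate $u$ alone, the condition is unchanged for $z=1$, while for $z=2$ it becomes}
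\begin{equation}
2-\frac1{4-2\alpha}\le\mu\le\frac52-\alpha .
\label{two}
\end{equation}

\noindent
\emph{Proof.} Apply Eq.~(\ref{campbell}) with $\chi=1$ to the part of each visit that lies within a time $t$ of its start. The right side counts the molecules with $u(0)>0$ that were outside the layer at some time in $[-t,0]$. Integration over the uniform position $u(0)$ gives
\begin{equation}
N(t)\equiv\int_0^tn(s)\,ds=\rho\,{\bf E}\max_{0\le s\le t}[u(0)-u(-s)] .
\label{range}
\end{equation}
This is the continuous counterpart of the range identity in ref.~\cite{aurzada}. Because $n$ is nonincreasing, for $b>1$
\[
\frac{N(bt)-N(t)}{bt}\le n(t)\le\frac{N(t)}t .
\]
Taking $b$ large shows that $N\asymp t^{2-\mu}$ implies $n\asymp t^{1-\mu}$. The converse follows by integration.

The condition $\mu\ge\mu_z(\alpha)$ is necessary by Theorem 2(a). For the upper limit in Eq.~(\ref{two}), let $\Delta=u(t)-u(0)$. Reversibility makes $\Delta$ symmetric, so ${\bf E}|\Delta|\le2N(t)/\rho$. Equations~(\ref{lz}) and~(\ref{gauss}) give ${\rm Prob}(|\Delta|>r)\le4e^{-r^2/4Dt}$. Splitting the average at $r=\sqrt{8Dt\ln t}$, we find
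\[
{\bf E}\Delta^2\le r\,{\bf E}|\Delta|+o(1)=O\big(t^{5/2-\mu}\sqrt{\ln t}\big),
\]
which proves $\alpha\le5/2-\mu$.

For existence put $\gamma=1/(2-\mu)$. Equation~(\ref{main}) then reads
\begin{equation}
\gamma\ge2+z(1-\alpha)>2 .
\label{gamma}
\end{equation}
We use independent molecules attached to uniformly distributed sites $x$, with $u(s)=x-y(s)$ and $y\ge0$ stationary. We first construct, in each class, a population with $N\asymp t^{1/\gamma}$ and ${\rm MSD}=O(t^\alpha)$.

\emph{Folded channels, $z=1$.} Let $f$ be a stationary sawtooth made of adjacent triangular teeth of slopes $\pm1$, based at zero. The heights $\ell$ are independent, with ${\rm Prob}(\ell>h)=h^{-\gamma}$ for $h\ge1$. Set $y(s)=f(ws)$, where $w$ is an independent Maxwellian velocity. This is free flight along a folded channel, and Eq.~(\ref{maxwell}) holds.

The tooth covering the origin is selected in proportion to its length. Its height $\ell^*$ therefore obeys ${\rm Prob}(\ell^*>h)=h^{1-\gamma}$, and ${\bf E}f(0)$ is finite. The difference $|f(r)-f(0)|$ is at most $r$ and at most $\max[f(0),f(r)]$. By stationarity and Eq.~(\ref{gamma}),
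\[
{\bf E}[f(r)-f(0)]^2\le2\,{\bf E}\min(r,\ell^*)^2\le{\rm const}\times r^\alpha .
\]

Counting the teeth that start in $[0,r]$ gives
\[
{\rm Prob}\big(\max_{[0,r]}f>h\big)\le h^{1-\gamma}+\frac{r\,h^{-\gamma}}{2{\bf E}\ell}.
\]
Integration over $h>r^{1/\gamma}$ shows that the mean maximum is $O(r^{1/\gamma})$. Conversely, by the law of large numbers the first $\lfloor r/4{\bf E}\ell\rfloor$ complete teeth lie in $[0,r]$ with probability tending to one. The highest of them exceeds $r^{1/\gamma}$ with probability bounded away from zero. The mean maximum is thus $\asymp r^{1/\gamma}$. Setting $r=|w|t$ and averaging over $w$ gives both required properties.

\emph{Logarithmic tethers, $z=2$.} Let $y\ge1$ diffuse in the potential $(\gamma-1)k_BT\ln y$, with reflection at $y=1$. The slow relaxation and the large maxima of such motion are known~\cite{dechant,onofri}. We derive the estimates needed here.

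At equilibrium ${\rm Prob}(y>r)=r^{2-\gamma}$. Write $y=\min(y,r)+(y-r)_+$. The second term receives noise only when $y>r$. By Eq.~(\ref{lz}) and Doob's inequality, its mean square oscillation in a time $t$ is at most $32Dt\,r^{2-\gamma}$. The choice $r=\sqrt t$ gives
\[
{\rm MSD}=O\big({\bf E}\min(y,\sqrt t)^2+t^{2-\gamma/2}\big)=O(t^\alpha),
\]
by Eq.~(\ref{gamma}). The choice $r=t^{1/\gamma}$ gives $N=O(t^{1/\gamma})$.

The mean first passage time from $y_0$ to $r>y_0$ is
\[
\frac1D\int_{y_0}^rdy\,y^{\gamma-1}\int_1^y\xi^{1-\gamma}d\xi\le\frac{r^\gamma}{D\gamma(\gamma-2)} .
\]
Choose $r\asymp t^{1/\gamma}$ so that the right side equals $t/2$. By Markov's inequality $r$ is reached within the time $t$ with probability at least $1/2$. A fixed fraction of the molecules has $y_0\le2$, so $N\asymp t^{1/\gamma}$.

\emph{Closed pockets.} To make the MSD exactly of order $t^\alpha$, add a second population. Its molecules move freely, ballistically or diffusively according to $z$, in uniformly placed segments with reflecting ends. The length $\ell$ of the segment of a molecule obeys ${\rm Prob}(\ell>h)=h^{-k}$ for $h\ge1$, with $k=2-z\alpha$.

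The displacement is bounded by $\ell$ and by that of the unreflected motion, which scales as $t^{1/z}$. The MSD is thus $O({\bf E}\min(\ell,t^{1/z})^2)=O(t^\alpha)$. A fraction $t^{-k/z}$ of the molecules has $\ell>t^{1/z}$. With probability bounded away from zero, such a molecule starts in the middle third and moves at least $t^{1/z}/6$ without reflection. Hence ${\rm MSD}\asymp t^{(2-k)/z}=t^\alpha$.

Pockets parallel to the surface do not contribute to $N$, which proves the first assertion. Pockets along $u$ contribute $O({\bf E}\min(\ell,t^{1/z}))=O(t^{\alpha-1/z}+\ln t)$. This is always $O(t^{2-\mu})$ for $z=1$, and it is so for $z=2$ when $\mu\le5/2-\alpha$. This proves the second assertion. \hfill$\square$

\medskip
For every $0<\alpha<1$ one has
\begin{equation}
\frac32<\mu_1(\alpha)<\mu_2(\alpha)<2-\frac\alpha2 .
\end{equation}
The first inequality shows that $\mu=3/2$ excludes every subdiffusive exponent. The last shows that stationary increments and a power law MSD do not imply $\mu=2-\alpha/2$, even with detailed balance. In the two models, rare excursions at nearly the highest allowed speed carry many molecules across the surface and add little to the MSD. The line $\alpha=\mu-1$ lies in the forbidden region for all $\alpha<2-\sqrt2\approx0.586$ when $z=1$, and for all $\alpha<(3-\sqrt3)/2\approx0.634$ when $z=2$.

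Higher moments exclude these excursions. Replace the square in Eq.~(\ref{ma}) by an absolute $p$th power, $p\ge2$, and suppose that the result is at most $K(1+\tau)^\zeta$ with $0\le\zeta<1$. H\"older's inequality in the derivation of Eq.~(\ref{path}) gives the kernel $\max(\tau,\tau_0)^{-1-1/p}$. The last term of Eq.~(\ref{ineq}) becomes $O(\tau_0^{\zeta-1}/a^p)$, and the proof of Theorem 2(a) yields
\begin{equation}
\mu\ge2-\frac1{p+z(1-\zeta)} .
\end{equation}
If $\zeta=p\alpha/2$ for all $2\le p<2/\alpha$, the limit $p\to2/\alpha$ gives $\mu\ge2-\alpha/2$. Any smaller $\mu$ therefore requires moments that do not scale with a single length.

\begin{table}
\caption{Exponents fitted in ref.~\cite{gallo} for $N_W$ water molecules, each with error $\pm0.05$, and the smallest $\mu$ allowed in inertial dynamics.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N_W$ & $T$ (K) & $\alpha$ & $\mu$ & $\mu_1(\alpha)$\\
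\hline
1500 & 300 & 0.45 & 1.50 & 1.61\\
1500 & 240 & 0.48 & 1.52 & 1.60\\
1000 & 300 & 0.46 & 1.54 & 1.61\\
1000 & 240 & 0.48 & 1.50 & 1.60\\
500 & 300 & 0.34 & 1.45 & 1.62\\
500 & 240 & 0.34 & 1.55 & 1.62
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the exponents of Gallo and Rovere. We read their RTD as the distribution of complete visits and their MSD as an average over time origins. All six pairs lie in the forbidden region. They remain there when $\alpha$ and $\mu$ are both raised by the quoted error, the closest case being $1.59<\mu_1(0.51)=1.598$. None of them can be a pair of scaling exponents in either sense of Theorem 2.

This does not put the simulation in doubt. Its layer is only $6$~\AA\ thick, and effective exponents fitted over a finite window are constrained only by Theorem 1, whose constants we have not optimized. The same applies to a tail whose amplitude vanishes as the window widens.

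\section{Conclusions}

At equilibrium the residence times in a layer are bounded in terms of its MSD, because a long visit either occupies space near the surface or carries the molecule away from it. Equation~(\ref{ineq}) expresses this at finite times, for any interactions and any disorder, and all its terms can be evaluated in an MD run.

In the scaling limit the two exponents are connected by the inequality~(\ref{main}) and by no further relation, since every pair that satisfies it is realized. For water in Vycor, the agreement with $\alpha=\mu-1$ at the higher hydrations cannot reflect an asymptotic law in the sense of Theorem 2. The change of $\alpha$ at fixed $\mu$ at the lowest hydration accordingly breaks no equilibrium identity. The microscopic origin of the fitted values is not determined by our analysis.

\end{document}
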